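# Programming Nonlocal Entanglement with a Single Drive in Twisted Cold Atom Arrays

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a twisted bilayer optical lattice, an external drive sets the interlayer coupling. Recent numerical work found that this coupling can shift thermal entanglement between two fixed pairs of magnetic impurities. Here we prove that the same parameter can control the entire exchange network of any number of impurities. We consider the 30° twisted honeycomb bilayer, arbitrarily close to any prescribed filling. The spins can be placed at arbitrarily large distances so that the drive alone approximates the Gibbs state of every Heisenberg model with couplings in a prescribed range. Positions, filling, temperature and Kondo coupling stay fixed. In particular, every pairing of the spins into nearly perfect singlets can be selected, with all other pairs exactly separable. The result holds for the full Kondo Hamiltonian in the thermodynamic limit, at a temperature that is an inverse power of the distance.

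*Introduction—* Optical lattices give access to parameters that are fixed in a solid. Twisted bilayers are a good example: two internal atomic states act as the layers, and a driving field sets the tunneling between them [1,2]. Localized spins immersed in a lattice Fermi gas acquire the Ruderman–Kittel–Kasuya–Yosida (RKKY) interaction [3], and such mediated interactions can entangle distant spins in equilibrium [4,5].

One challenge is to choose which spins become entangled. Quasiperiodic hosts enhance the exchange between particular distant sites [6,7], and mediated exchange can be tuned in several ways [8–10]. Closest to this work, Park, Jeon and Lee studied the 30° twisted honeycomb bilayer [11]. Using second-order perturbation theory on a finite lattice, they found numerically that the interlayer coupling moves entanglement from one mirror-symmetric pair to another at fixed filling. In their example each spin keeps the same partner.

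A second challenge is the number of controls. Proposals for arbitrary coupling graphs use many independently adjusted fields [12,13], as parameter counting requires if all $n(n-1)/2$ couplings of $n$ spins are to be set exactly. Approximate control escapes this count, because a line can be dense in a torus. This fact, Kronecker's theorem, also underlies almost perfect state transfer in spin chains [14,15].

In this Letter, we show that the interlayer coupling alone programs all $n(n-1)/2$ couplings to any prescribed accuracy. Incommensurability forces the Fermi lines of the two layers to cross. Near a crossing, a weak drive shifts the phase of the RKKY oscillation at a different rate for each pair of impurities. This extends the reallocation of Ref. [11] from two fixed pairs to all pairings of arbitrarily many spins, and it includes all orders in the Kondo coupling.

*Fermi lines of the twisted bilayer—* Layer 1 is a honeycomb lattice with lattice vectors $a_1=(1,0)$ and $a_{2,3}=(-1/2,\pm\sqrt3/2)$. Layer 2 is rotated by 30° and shifted by any vector. Primes refer to layer 2, and the reciprocal lattices are $\mathcal G$ and $\mathcal G'$. With spin-1/2 impurities at sites $x_1,\dots,x_n$, the Hamiltonian is

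$$H=\sum_{x,y}h_{xy}\,c_x^\dagger c_y+\frac J2\sum_{i=1}^n\vec S_i\cdot c_{x_i}^\dagger\vec\sigma\,c_{x_i},\qquad h=h_0+\Omega W. \tag{1}$$

Here $W_{xy}=e^{-|x-y|^2/4L_0^2}$ connects opposite layers, and $\Omega$ is set by the drive. The intralayer part $h_0$ has first- and second-neighbor hoppings $-1$ and $-t_2$, with $|t_2|<1/6$. For $L_0=0.1565$ and $t_2\simeq1.1\times10^{-3}$, this is the model of Ref. [11], apart from intralayer amplitudes below $4\times10^{-5}$, which we omit. We set $k_B=1$ and $\beta=1/T$, and always adjust the chemical potential $\mu$ to keep the mean filling $\nu$ fixed.

The monolayer bands are

$$E_\pm(k)=\pm\sqrt{3+2P(k)}-2t_2P(k),\qquad P(k)=\sum_{j=1}^3\cos(k\cdot a_j). \tag{2}$$

Take any open interval of fillings, and a closed subinterval that avoids $0,\frac38,\frac12,\frac58,1$. The corresponding energy interval $I$ lies in one band, which we call $E(k)$.

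Fermi lines are level sets of $P$. Since $1+P=4\prod_j\cos(k\cdot a_j/2)$, the function $\ln|1+P|$ has a negative definite Hessian wherever it is finite. Each Fermi line is therefore one oval around the zone center or two ovals around the Dirac points, with nonzero curvature. For a given direction, oval $m$ has exactly one point $k_m$ whose velocity points along it. We write $v_m$ for the speed there, and $q_m$ for the modulus of the second derivative of $E$ along the tangent line.

By Poisson summation, $W$ couples Bloch waves of the two layers whenever their momenta have a common representative $p$ [16,17]. The matrix element has modulus proportional to

$$e^{-L_0^2p^2}\,\big|1\pm e^{i\arg f(p)}\big|\,\big|1\pm e^{i\arg f'(p)}\big|. \tag{3}$$

Here $f(p)=\sum_je^{ip\cdot\delta_j}$, the $\delta_j$ are the bond vectors, and the signs depend on the bands.

We choose an energy $\mu_0$ inside $I$ and a direction $\hat e$ with three properties.

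1. The state $k_1$ is degenerate with exactly one layer-2 state $k_1+g$, $g\in\mathcal G$, and their matrix element is nonzero.
2. If there are two ovals, then $q_1<q_2$.
3. All crossings are transversal. With $U_g(k)=P(k)-P'(k+g)$ and $\partial$ the derivative along the Fermi line, the following holds on the whole line:

$$|U_g|+|\partial U_g|\ge c\,(1+|g|)^{-C}\qquad\text{for all }g\in\mathcal G. \tag{4}$$

Throughout, $c$ and $C$ are positive constants that may change from line to line.

To see that this choice is possible, we start with property 2. The oval around $(4\pi/3,0)$ meets the axis $k_y=0$ at two points with $\pi<k_x<2\pi$. They have opposite velocities and different values of $|\partial_y^2P|=\frac32|\cos(k_x/2)|$. Applying $k\to-k$ to one of them gives points on different ovals with the same velocity direction and different $q_m$. Thus property 2 holds for a nonempty open set of $k_1$.

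Now consider the line $p=\lambda(\cos15^\circ,\sin15^\circ)$. On it,

$$P(p)=P'(p)=\cos(\lambda\cos15^\circ)+\cos(\lambda\cos45^\circ)+\cos(\lambda\cos75^\circ),$$

so every point is a crossing. The line is dense in the Brillouin zone because $\cos15^\circ/\cos45^\circ$ is irrational. A segment of it therefore lies in our open set, and covers an interval of energies.

A second degeneracy would require $P'(p+g)=P'(p)$ with $g\ne0$. The three frequencies are distinct, so this holds identically in $\lambda$ only if $g\in\mathcal G\cap\mathcal G'=\{0\}$. Hence it occurs at only countably many $\lambda$. The same is true of the zeros of Eq. (3), since $\mathrm{Im}f=-4\prod_j\sin(p\cdot\delta_j/2)$, and likewise for $f'$. Finally, Appendix A proves Eq. (4) for almost every energy. All three properties can thus be met together. We call the corresponding monolayer filling $\nu_0$.

*Drive-dependent long-range susceptibility—* With $G(z)=(z-h)^{-1}$, the RKKY Hamiltonian and the susceptibility are

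$$\mathcal H=J^2\sum_{i\ne j}\chi_{x_ix_j}\vec S_i\cdot\vec S_j,\qquad \chi_{xy}=\frac1{4\pi}\mathrm{Re}\int_\gamma^\infty G_{xy}(\mu+i\omega)^2\,d\omega. \tag{5}$$

The small cutoff $\gamma$ is a technical device, and $\gamma\to0$ gives the usual static susceptibility.

Let $R$ be a large distance, and set

$$d=e^{-\sqrt{\ln R}},\qquad \Omega^2=\frac{s\,d}{R},\qquad |J|=R^{-5},\qquad \gamma=R^{-22/3},\qquad T\propto\frac{J^2}{R^2}. \tag{6}$$

The drive is now measured by $s$. The parameter $d$ vanishes faster than any power of $1/\ln R$ and more slowly than any power of $1/R$. We place the impurities on one sublattice of layer 1, in a narrow strip along $\hat e$:

$$x_i=x_0+RX_i\,\hat e+Rd\,Y_i\,\hat e_\perp+O(1). \tag{7}$$

For $i<j$ we write $X_{ij}=X_j-X_i$ and $Y_{ij}=Y_j-Y_i$, and require $1<X_{ij}<2n$ and $Y_{ij}\neq0$.

The purpose of this geometry is as follows. Long-distance exchange is carried by the Fermi points whose velocity is parallel to the separation [18]. For the pair $(i,j)$, one such point lies at a distance of order $d\,Y_{ij}/X_{ij}$ from the crossing. Level repulsion shifts its momentum by $\Omega^2$ divided by this distance. Over the length $RX_{ij}$, the accumulated phase is proportional to $s\varphi_{ij}$, where

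$$\varphi_{ij}=X_{ij}^2/Y_{ij}.$$

Appendices B–D prove the precise statement. Fix a finite set $\mathcal S$ of positive values of $s$, and a nonempty open set of configurations $(X_i,Y_i)$. For every large $R$ there are sites (7), with configuration in that set, and a filling $|\nu-\nu_0|\le d^2$, such that for all $s\in\mathcal S$ and all $i<j$,

$$R^2X_{ij}^2\,\chi_{x_ix_j}=\mathrm{Re}\,Z\big(\theta^0_{1,ij}-\kappa_1s\varphi_{ij},\ \theta^0_{2,ij}-\kappa_2s\varphi_{ij}\big)+o(1). \tag{8}$$

The offsets $\theta^0_{m,ij}$ do not depend on $s$. The constants $\kappa_m$ are independent of $R$, $\mathcal S$ and the configuration, and $\kappa_1\ne0$. The function $Z$ is

$$Z(\theta_1,\theta_2)=\sum_{m,m'}A_{mm'}e^{i(\theta_m+\theta_{m'})},\qquad A_{mm'}=\frac{B_mB_{m'}v_mv_{m'}}{4\pi(v_m+v_{m'})}, \tag{9}$$

with $B_m=(2\pi)^{3/2}/(2|\mathrm{BZ}|\sqrt{v_mq_m})$. For a single oval, $A_{12}=A_{22}=0$. For the same sites and drives, the local spectral measures $\varrho_x$ of $h$ obey

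$$\varrho_{x_i}([\mu-\lambda,\mu+\lambda])\le\Gamma\lambda\quad\text{for all }\lambda\ge\gamma,\qquad\Gamma=d^{-3}. \tag{10}$$

The second oval cannot prevent the coupling from changing sign. Indeed, $A_{12}^2\le A_{11}A_{22}$, and property 2 gives $A_{22}<A_{11}$ because $A_{mm}\propto1/q_m$. Hence

$$Z=A_{11}e^{2i\theta_1}\big(1-be^{i(\theta_2-\theta_1)}\big)\big(1-\bar be^{i(\theta_2-\theta_1)}\big),\qquad |b|^2=A_{22}/A_{11}<1. \tag{11}$$

It follows that $|Z|\ge A_*=(\sqrt{A_{11}}-\sqrt{A_{22}})^2$, and that $\arg Z-2\theta_1$ stays bounded. For any offsets, $\mathrm{Re}\,Z(\theta^0_1-\kappa_1\phi,\theta^0_2-\kappa_2\phi)$ therefore takes every value in $[-A_*,A_*]$ as $\phi$ varies.

*Programmable long-range entanglement—* Let $\rho$ be the exact state of the impurities, obtained by tracing the fermions out of the grand-canonical Gibbs state of Eq. (1). Appendix E shows that Eqs. (6) and (10) imply

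$$\Big\|\rho-\frac{e^{-\beta\mathcal H}}{\mathrm{Tr}\,e^{-\beta\mathcal H}}\Big\|_1\le R^{-1/6+o(1)} \tag{12}$$

on all sufficiently large discs of the bilayer. We can now state the main result.

**Theorem.** *Fix $n\ge2$, $M>0$, $\varepsilon>0$ and an open interval of fillings. For every sufficiently large $R$, set $|J|=R^{-5}$ and $T=A_*J^2/(2n^2MR^2)$. There are a filling in the interval and $n$ sites, at mutual distances between $R$ and $2nR$, with the following property. For every choice of real couplings $|M_{ij}|\le M$, some value of $\Omega$ gives*

$$\Big\|\rho-\frac{e^{-\sum_{i<j}M_{ij}\vec S_i\cdot\vec S_j}}{\mathrm{Tr}\,e^{-\sum_{i<j}M_{ij}\vec S_i\cdot\vec S_j}}\Big\|_1\le\varepsilon \tag{13}$$

*on all sufficiently large discs.*

*Proof.* The rational functions $\varphi_{ij}$ are linearly independent, because each has its own pole at $Y_i=Y_j$. For almost every configuration, their values are therefore linearly independent over the countable field $\mathbb Q(\kappa_2/\kappa_1)$. For one oval we put $\kappa_2=0$. Fix such a configuration with $2i<X_i<2i+\frac12$.

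Let $\mathcal T$ be the closure of the curve $s\mapsto(\kappa_ms\varphi_{ij})_{m,ij}$, $s>0$, modulo $2\pi$. By Kronecker's theorem, $\mathcal T$ consists of the points that satisfy every integer relation among the frequencies. By our choice, a relation $\sum l_{m,ij}\kappa_m\varphi_{ij}=0$ forces $\sum_ml_{m,ij}\kappa_m=0$ for each pair separately. Thus $\mathcal T$ contains $(\kappa_m\phi_{ij})_{m,ij}$ for arbitrary real $\phi_{ij}$.

By compactness, a finite set $\mathcal S$ approximates all of $\mathcal T$ to any prescribed accuracy. It continues to do so on a small open set of configurations. We apply Eq. (8) to this $\mathcal S$ and this open set, which fixes the sites and the filling.

Given $M_{ij}$, Eq. (11) provides a $\phi_{ij}$ at which $\mathrm{Re}\,Z=A_*X_{ij}^2M_{ij}/(4n^2M)$. One $s\in\mathcal S$ approximates all these phases simultaneously. For large $R$, the couplings $2\beta J^2\chi_{x_ix_j}$ of $\beta\mathcal H$ are then as close as desired to $M_{ij}$. The Gibbs state is uniformly continuous in the couplings, so Eq. (12) gives Eq. (13). ∎

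To reallocate entanglement, choose any set of disjoint pairs. Put $M_{ij}=M$ on them and $M_{ij}=0$ elsewhere. By spin-rotation symmetry, every two-spin marginal of $\rho$ is a Werner state, which is separable exactly when its singlet weight satisfies $F\le\frac12$ [19]. For $F>\frac12$, its logarithmic negativity is $\log_2(2F)$. Taking $M$ large and $\varepsilon<\frac14$, we obtain

$$\mathcal N_{ij}\ge\log_2\Big(\frac{2}{1+3e^{-M}}-2\varepsilon\Big)\ \ \text{for the chosen pairs},\qquad \mathcal N_{ij}=0\ \ \text{for all others}. \tag{14}$$

The lower bound can be made arbitrarily close to one. For even $n$, a single sample thus realizes all $(n-1)!!$ pairings. For example, the two outermost spins can form a nearly perfect singlet while neither is entangled with any spin between them.

The smallness of $J$ is used only in Eq. (12). If the RKKY Hamiltonian is taken as the starting point, as in Ref. [11], then $J$ can be any fixed nonzero number and $T\propto J^2/R^2$. The integral in Eq. (5) becomes a Matsubara sum with step $2\pi T\ll1/R$, to which Appendices B–D apply in the same way.

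*Conclusion—* We have proved that one global drive can select any Heisenberg thermal state in a prescribed range of couplings, and hence any singlet pairing, among arbitrarily many distant impurities. The filling can be arbitrarily close to any given value, including the value $0.5049$ used in Ref. [11].

The theorem is asymptotic. We have not estimated the required $R$, and the drive must be set more precisely as $n$ grows. The mechanism operates at weak interlayer coupling with the ordinary $R^{-2}$ envelope, so it does not address the enhanced amplitudes reported at strong coupling. Known limits on thermal entanglement in spin systems lead one to expect that $T$ must decrease with distance [20,21]. Our all-orders scale $T\propto R^{-12}$ is not optimized, and closing the gap to the RKKY scale $R^{-2}$ remains open.

## Appendix A: Transversality of the crossings

Define $U_Q(k)=P(k)-P'(k+Q)$ for any $Q$ in the Brillouin zone of layer 2. Let $\mathcal B(Q,\lambda)$ be the set of energies in $I$ whose Fermi line contains a point with $|U_Q|+|\partial U_Q|\le\lambda$. These sets form a compact subanalytic family. We use two standard facts [22]. The members of such a family have a bounded number of components. A subanalytic function of $\lambda$ that tends to zero with $\lambda$ is $O(\lambda^c)$.

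First, $\mathcal B(Q,0)$ is finite. Otherwise it contains an interval, and there is an analytic arc, transverse to the Fermi lines, on which $U_Q=\partial U_Q=0$. Then $U_Q$ and $\nabla U_Q$ both vanish on the arc. But $U_Q$ is a sum of twelve distinct plane waves of unit wave number, so $(\nabla^2+1)U_Q=0$. Uniqueness for the analytic Cauchy problem gives $U_Q\equiv0$, which is impossible.

If $Q_l\to Q$ and $\lambda_l\to0$, then $\mathcal B(Q_l,\lambda_l)$ eventually lies in any neighborhood of $\mathcal B(Q,0)$. The largest component length therefore tends to zero uniformly in $Q$. The two facts above give $|\mathcal B(Q,\lambda)|\le C\lambda^c$.

With $\lambda_g=(1+|g|)^{-3/c}$, the measures of the sets $\mathcal B(g,\lambda_g)$ are summable over $\mathcal G$. By the Borel–Cantelli lemma, almost every energy lies in only finitely many of them, and in no $\mathcal B(g,0)$. This proves Eq. (4).

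## Appendix B: Effective band

We replace $h$ by a periodic operator, following the idea of approximate Bloch waves for quasiperiodic media [23]. Set $\Lambda=\ln^2R$ and $\eta=R^{-1/20}$.

Normalize each Bloch wave to unit modulus on its layer, and use the sum of the spatial means over the two layers as scalar product. Starting from a layer-1 wave $\psi$ of momentum $k$, the operator $h$ generates layer-1 waves $k+g'$ and layer-2 waves $k+g$. We call their span the fiber of $k$, and call $g'\in\mathcal G'$ or $g\in\mathcal G$ the label of a wave. Since $g'\cdot a_j\in(2\pi/\sqrt3)\mathbb Z$ and $\sqrt3$ is a quadratic irrational,

$$\max_j|e^{ig'\cdot a_j}-1|\ge c/|g'|\qquad(g'\ne0). \tag{B1}$$

In particular $\mathcal G\cap\mathcal G'=\{0\}$, and the waves in a fiber are orthonormal. Let $\tau$ be the average of diagonal matrix elements over all Bloch waves, which is the trace per site. For an operator $O$ with uniformly summable rows, Parseval's identity gives

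$$\tau(O^\dagger O)=\Big\langle\sum_y|O_{xy}|^2\Big\rangle_x, \tag{B2}$$

where $\langle\cdot\rangle_x$ is the mean over sites.

Enlarge $I$ slightly to an interval $I_1$ that still avoids the excluded fillings. Call $k$, with $E(k)\in I_1$, resonant if another wave in its fiber, with label of length at most $\Lambda$, has energy within $\eta$ of $E(k)$. This requires $|U_g(k)|\le C\eta$ or $|P(k)-P(k+g')|\le C\eta$.

Consider a sum of at most twelve exponentials with fixed distinct frequencies and largest coefficient of modulus one. By the Turán–Nazarov inequality [24], its modulus is below $\lambda$ on a fraction at most $C\lambda^{1/11}$ of a fixed segment. We apply this along parallel lines in a generic direction and use Eq. (B1). The resonant momenta then have area at most $C\Lambda^2(\Lambda\eta)^{1/11}\le R^{-c}$. The same bound holds for their $\eta$-neighborhood.

For nonresonant $k$, restrict the fiber to labels of length at most $\Lambda$. Since $\Omega\ll\eta$, the level $E(k)$ continues to a simple eigenvalue $\hat E$ with eigenvector $\hat\psi=\psi+O(\Omega/\eta)$, and

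$$\hat E=E+\Omega^2\Sigma+O(\Omega^3/\eta^2),\qquad \Sigma(k)=\sum_{|g|\le\Lambda,\ \pm}\frac{|W_{g,\pm}(k)|^2}{E(k)-E'_\pm(k+g)}. \tag{B3}$$

Here $W_{g,\pm}$ are the matrix elements (3). Their Gaussian decay makes $W$ bounded also in the norm with weight $e^{|\mathrm{label}|}$. The Neumann series for $\hat\psi$ converges in that norm, so $\|(h-\hat E)\hat\psi\|\le Ce^{-\Lambda}$ in the full fiber. Moreover, $\hat E-E$ is analytic and $O(\Omega^2/\eta)$ within complex distance $c\eta$ of $k$.

Let $\zeta$ be a cutoff, smooth on the scale $\eta$ and supported on the nonresonant momenta. We take it equal to one on all of $\{E\in I_1\}$ except an area $R^{-c}$. Put $\tilde E=E+\zeta(\hat E-E)$. Cauchy's estimates give

$$\|\tilde E-E\|_{C^j}\le C_j\,\Omega^2\eta^{-1-j}. \tag{B4}$$

We do the same in layer 2. Let $\tilde h$ have the Bloch waves of $h_0$ with these modified energies, and define $\tilde G$ and $\tilde\chi$ from it. For $z=\mu+i\omega$ with $R^{-13}\le\omega\le1$, we claim

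$$\int_Id\mu\ \tau\big(|G-\tilde G|^2\big)\le R^{-c}/\omega. \tag{B5}$$

We use $\int d\mu\,\|G(z)u\|^2=\pi\|u\|^2/\omega$ for each fixed vector $u$, and distinguish three kinds of waves.

- If the energy $E$ of $\psi$ lies outside $I_1$, then $(G-\tilde G)\psi=\Omega GW\psi/(z-E)$. This contributes at most $C\Omega^2/\omega$.
- If $\zeta=1$, then $(G-\tilde G)\psi=[G-(z-\hat E)^{-1}](\psi-\hat\psi)+G(h-\hat E)\hat\psi/(z-\hat E)$. This contributes at most $C\Omega^2/(\eta^2\omega)+Ce^{-2\Lambda}/\omega^3$.
- The remaining waves have measure at most $R^{-c}$, and each contributes at most $4\pi/\omega$.

This proves Eq. (B5). For $\omega>1$ we use $\|G-\tilde G\|\le C\Omega/\omega^2$. Now factor $G_{xy}^2-\tilde G_{xy}^2$, apply Eq. (B2) and the Cauchy–Schwarz inequality, and integrate over $\omega$. The integration costs only a logarithm, so

$$\int_Id\mu\,\Big\langle\sum_y|\chi_{xy}-\tilde\chi_{xy}|\Big\rangle_x\le R^{-c}. \tag{B6}$$

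## Appendix C: Fixed filling

Let $N_\Omega(\mu)=\tau(\mathbf 1_{h<\mu})$, and take $|\mu-\mu_0|\le d$. Call a Bloch wave exceptional if its energy is within $\Omega^2$ of $\mu$, or if it is coupled to the other layer through a momentum $|p|\le\Lambda$ with

$$|E_\pm(p)-\mu|\,|E'_\pm(p)-\mu|\le C_0\Omega^2.$$

The exceptional waves have measure at most $\Omega^2\Lambda^C$. To see this, first consider the region where both factors are below a sufficiently high power of $1/\Lambda$. There, Eq. (4) shows that $p\mapsto(E,E')$ has Jacobian at least $\Lambda^{-C}$ and multiplicity at most $\Lambda^C$. This region contributes at most $\Lambda^C\Omega^2\ln(1/\Omega)$. Elsewhere one factor is at most $\Omega^2\Lambda^C$, and the bound follows because the Fermi velocity does not vanish.

Put $D=|h_0-\mu|$. Between nonexceptional waves, the elements of $\Omega D^{-1/2}WD^{-1/2}$ are bounded by those of $W$ times $C_0^{-1/2}$ if $|p|\le\Lambda$, and times $1/\Omega$ otherwise. For large $C_0$, Eq. (3) and the Schur test bound the norm of this operator by $1/2$.

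Hence $h-\mu$ is negative definite on the nonexceptional waves below $\mu$, and positive definite on those above. By the variational principle for the trace per site [25], a projection on whose range $h-\mu$ is negative definite has trace at most $N_\Omega(\mu)$. The analogous statement holds for the positive part. Therefore $|N_\Omega(\mu)-N_0(\mu)|\le\Omega^2\Lambda^C$.

Thermal smearing adds $O(T)$, which is smaller than $\Omega^2$, and $dN_0/d\mu$ is bounded below on $I$. For $|\nu-\nu_0|\le d^2$ and $\bar\mu=N_0^{-1}(\nu)$, we obtain

$$|\mu(\Omega,\nu)-\bar\mu|\le\Omega^2\Lambda^C=o(1/R). \tag{C1}$$

We also need to convert averages over $\mu$ into averages over $\nu$. The Fermi function satisfies $-n_F'(\xi)\le T/(\xi^2+T^2)$, so $\partial\nu/\partial\mu\le T\,\tau(|G(\mu+iT)|^2)$. The density of states of $\tilde h$ is bounded near $I$. Equation (B5) then gives

$$\partial\nu/\partial\mu\le C+r_0(\mu),\qquad r_0\ge0,\qquad\int_Ir_0\,d\mu\le R^{-c}. \tag{C2}$$

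## Appendix D: Susceptibility at long distance

*Stationary phase.* For two sites on one sublattice of layer 1, separated by $\vec r$ with length $r$ of order $R$,

$$\tilde G(\vec r;z)=\frac12\sum_\pm\int\frac{d^2k}{|\mathrm{BZ}|}\,\frac{e^{ik\cdot\vec r}}{z-\tilde E_\pm(k)}.$$

Insert a fixed smooth cutoff equal to one on $\{E\in I_1\}$ and supported near that set. The complementary integrand is smooth, including at the Dirac points, where the two bands enter symmetrically. It contributes $O(r^{-2}/(1+\omega))$.

In the rest, write $(z-\tilde E)^{-1}=-ir\int_0^\infty du\,e^{iru(z-\tilde E)}$. Small and large $u$ give the same remainder after integration by parts in $k$. For $u$ of order one, the phase $k\cdot\hat r+u(\mu-\tilde E)$ has one critical point $(\tilde k_m,1/v_m)$ per oval. Its Hessian determinant has modulus $v_mq_m$, where $v_m$ and $q_m$ are for now those of $\tilde E$.

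By Eq. (B4), $\tilde E-E\to0$ in $C^{10}$. The stationary phase expansion in these three variables, which needs ten bounded derivatives of the phase [26], therefore holds uniformly:

$$\tilde G=r^{-1/2}\sum_mB_me^{i\theta_m}e^{-\omega r/v_m}+O\big(r^{-3/2}e^{-c\omega r}\big)+O\Big(\frac{r^{-2}}{1+\omega}\Big).$$

Here $\theta_m$ is $\tilde k_m\cdot\vec r$ plus a constant. Squaring and integrating over $\omega$ gives

$$r^2\tilde\chi=\mathrm{Re}\,Z(\theta_1,\theta_2)+o(1). \tag{D1}$$

Since $\hat r\to\hat e$ and $\mu\to\mu_0$, the coefficients converge to those of Eq. (9).

The critical value of the phase changes by $-(\tilde E-E)(k_m)/v_m+O(\|\tilde E-E\|_{C^1}^2)$ when $E$ is replaced by $\tilde E$. Both $R\Omega^4\eta^{-4}$ and $R\Omega^3\eta^{-2}$ tend to zero. Whenever $\zeta(k_m)=1$, Eqs. (B3) and (C1) thus give

$$\theta_m=\theta_m^0-r\,\Omega^2\Sigma(k_m)/v_m+o(1). \tag{D2}$$

The offset $\theta^0_m$ is the monolayer phase at energy $\bar\mu$, so it is independent of $s$.

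*Choice of sites.* Draw $x_0$ uniformly from the $N$ sublattice sites of a very large disc. Draw the $(X_i,Y_i)$ independently and uniformly from small closed squares whose product lies in the given open set. Round the positions (7) to the sublattice. Rounding changes directions by $O(1/R)$, so by Eq. (B4) we may evaluate the shift in Eq. (D2) at the unrounded direction. That direction makes an angle $\vartheta=d\,y+O(d^3)$ with $\hat e$. Here $y=Y_{ij}/X_{ij}$ has a bounded density and stays away from zero.

Fix $s$, and let $|\mu-\mu_0|\le Cd^2$. We first show that, in probability and uniformly in $\mu$,

$$d\,\Sigma(k_m)-c_m/y\to0. \tag{D3}$$

Terms from the other band have denominators bounded away from zero, and can be dropped. For the rest, write $\Delta_g=E(k_m)-E'(k_m+g)$, and let $w_g=Ce^{-c|g|^2}$ bound the matrix element $W_g$.

Equation (4) persists throughout our range of angles and energies for $|g|\le\Lambda$, since $d\ll\Lambda^{-C}$. The event $|\Delta_g|<d\,w_g$ therefore has probability at most $Cw_g(1+|g|)^C$. Outside these events, the terms with $|g|>g_0$ contribute at most $\sum_{|g|>g_0}w_g$ to $d\,\Sigma$. Both tails vanish as $g_0\to\infty$, uniformly in $R$.

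For each fixed $g$, there are two cases. If $\Delta_g\neq0$ at $(\vartheta,\mu)=(0,\mu_0)$, then $d/\Delta_g\to0$. Otherwise $d/\Delta_g\to1/(y\,\partial_\vartheta\Delta_g)$. This proves Eq. (D3), with

$$c_m=\sum_{g:\ \Delta_g(0,\mu_0)=0}\frac{|W_g|^2}{\partial_\vartheta\Delta_g}.$$

The sum converges by Eq. (4). By property 1, $c_1$ consists of a single nonzero term. We set $\kappa_m=c_m/v_m$, so that the shift in Eq. (D2) is $-\kappa_ms\varphi_{ij}+o(1)$.

Three further failures must be excluded. We bound their probabilities integrated over $\mu$.

- *$|\chi-\tilde\chi|>d/R^2$ for some pair.* Any given pair of sites is drawn with probability at most $C/(NR^2d)$. Equation (B6) and Markov's inequality give the bound $CR^{-c}/d^2$.
- *Equation (10) fails.* The Hardy–Littlewood maximal inequality for the probability measure $\varrho_x$ gives the bound $C/\Gamma=Cd^3$.
- *$\zeta(k_m)\ne1$.* Since $(\vartheta,\mu)$ are smooth coordinates for $k_m$, the bound is $CR^{-c}/d$.

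All three bounds are $o(d^2)$. Now draw $\nu$ uniformly from $[\nu_0-d^2,\nu_0+d^2]$. By Eq. (C2), the probability that any requirement fails at $\mu=\mu(\Omega,\nu)$ tends to zero. Since $\mathcal S$ is finite, one choice of sites and filling works for all $s\in\mathcal S$. This proves Eqs. (8) and (10).

## Appendix E: From the Kondo model to the RKKY state

Consider any finite lattice with real symmetric $h$ that obeys Eq. (10). Measure energies from $\mu$, and put $\ell=\Gamma\ln(1/\gamma)$. For any $0<\alpha<1$, we prove that the left side of Eq. (12) is at most $C\sqrt\delta$, where

$$\delta=|J|\ell+\frac{J^2\ell}{\alpha\gamma}+\beta|J|\Gamma\gamma+\beta J^2\ell\big(\alpha+\sqrt{\Gamma\gamma}+|J|\ell+\gamma\ell\big). \tag{E1}$$

The constant depends only on $n$. With Eq. (6) and $\alpha=R^{-7/3}$, we get $\delta=R^{-1/3+o(1)}$, which is Eq. (12). We may assume that $\delta$ is small, since the bound is otherwise trivial.

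*Decomposition.* After a particle–hole transformation, the free Hamiltonian $H_0$ is the second quantization of $|h|$, up to a constant. Write $c_{x_i}=a_i+b_i^\dagger+z_i$. Here $a_i$ annihilates particles above $\gamma$, $b_i$ annihilates holes below $-\gamma$, and the soft part satisfies $\|z_i\|^2\le\Gamma\gamma$. Then

$$H=H_0+J(K+K^\dagger+V_1+V_2),\qquad K=\tfrac12\sum_i\vec S_i\cdot b_i\vec\sigma a_i.$$

The operator $V_1$ contains the normal-ordered terms $a^\dagger a$ and $b^\dagger b$. No constant arises, because the Pauli matrices are traceless. The operator $V_2$ contains all terms with a soft factor. The Cauchy–Schwarz inequality gives

$$\pm(V_1+V_2)\le C\Gamma\gamma+C\sum_i(a_i^\dagger a_i+b_i^\dagger b_i),\qquad\|V_2\|\le C\sqrt{\Gamma\gamma}. \tag{E2}$$

*Rotation.* We use a Schrieffer–Wolff transformation [27]. Let $K(u)=e^{uH_0}Ke^{-uH_0}$. Its norm is at most

$$w(u)=C\sum_i\int_{|\xi|>\gamma}e^{-2u|\xi|}\,d\varrho_{x_i}(\xi).$$

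Equation (10) gives $\int_{|\xi|>\gamma}d\varrho_{x_i}/|\xi|\le C\ell$, so $\int_0^\infty w\,du\le C\ell$. The anti-Hermitian operator $\Theta=\int_0^\infty[K(u)-K(u)^\dagger]\,du$ satisfies $[H_0,\Theta]=-K-K^\dagger$. Hence, in norm,

$$e^{-J\Theta}He^{J\Theta}=H_0+J(V_1+V_2)+J^2\int_0^\infty L(u)\,du+O\big(J^2\ell\sqrt{\Gamma\gamma}+|J|^3\ell^2\big),$$

where $L(u)=[V_1+\frac12(K+K^\dagger),\,K(u)-K(u)^\dagger]$.

The fermionic vacuum expectation of $\int L\,du$ is

$$-\langle KH_0^{-1}K^\dagger\rangle_0=-\frac12\sum_{i,j}\vec S_i\cdot\vec S_j\int_{\xi>\gamma}\int_{\xi'<-\gamma}\frac{d\varrho_{ij}(\xi)\,d\varrho_{ij}(\xi')}{\xi-\xi'},$$

where $\varrho_{ij}$ is the spectral measure of $h$ between $x_i$ and $x_j$. The terms $i=j$ are constants. By contour integration, the coefficient of $\vec S_i\cdot\vec S_j$ equals $\frac1{4\pi}\mathrm{Re}\int_0^\infty(G^>_{ij})^2d\omega$, where $G^>$ omits the soft modes. Since $|G_{ij}-G^>_{ij}|\le\Gamma\gamma/\omega$ and $|G^>_{ij}|\le\min(C\ell,1/\omega)$, it differs from $\chi_{x_ix_j}$ by $O(\gamma\ell^2)$.

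*Fluctuations.* Each $L(u)$ has norm at most $Cw(u)$ and involves at most $8n$ fermion modes, all in the subspace $|h|>\gamma$. Let $\hat N_u$ be their number operator. The operator $L(u)-\langle L(u)\rangle_0$ has vanishing compression to the vacuum of these modes, and the projection onto the complement of that vacuum is at most $\hat N_u$. Therefore

$$\pm\big(L(u)-\langle L(u)\rangle_0\big)\le Cw(u)\big(\alpha+\hat N_u/\alpha\big).$$

Together with Eq. (E2), this yields

$$\pm\big(e^{-J\Theta}He^{J\Theta}-H_0-\mathcal H-\mathrm{const}\big)\le C\delta/\beta+\hat Q. \tag{E3}$$

Here $\hat Q$ is the second quantization of a positive one-particle operator $Q$ on the subspace $|h|>\gamma$, and

$$\mathrm{Tr}(Q|h|^{-1})\le C|J|\ell+CJ^2\ell/(\alpha\gamma)\le C\delta.$$

In particular $Q\le|h|/2$. Since $n_F(\xi)\le1/(\beta\xi)$ for $\xi>0$, we have for $|\lambda|\le1$

$$\big|\partial_\lambda\ln\mathrm{Tr}\,e^{-\beta(H_0+\lambda\hat Q)}\big|=\beta\,\mathrm{Tr}\big[Q\,n_F(|h|+\lambda Q)\big]\le2\,\mathrm{Tr}(Q|h|^{-1})\le C\delta. \tag{E4}$$

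*Reduced state.* Let $O$ be a Hermitian impurity operator with $\|O\|\le1$. The rotation changes it by at most $C|J|\ell$. Equations (E3) and (E4), with the monotonicity of $\mathrm{Tr}\exp$, give for $|\lambda|\le1$

$$\ln\mathrm{Tr}\,e^{-\beta H+\lambda O}=\ln\mathrm{Tr}_{\rm spins}\,e^{-\beta\mathcal H+\lambda O}+\mathrm{const}+O(\delta).$$

The left side is convex in $\lambda$, with slope $\mathrm{Tr}(\rho O)$ at zero. The first term on the right has second derivative at most one. Comparing difference quotients at $\lambda=\pm\sqrt\delta$ shows that the two slopes differ by at most $C\sqrt\delta$. Taking the supremum over $O$ proves the bound.

*Large discs.* Fix $R$ and let the disc grow. The impurities change the logarithm of the partition function by a bounded amount. By convexity, the chemical potential at filling $\nu$ therefore converges to its infinite-volume value. The local spectral measures converge weakly, so $\chi_{x_ix_j}$ converges. Equation (10) involves only finitely many dyadic scales between $\gamma$ and $1$, so it holds on large discs with $\Gamma$ multiplied by a constant. This proves Eq. (12).
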